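\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp concentration for radial transport costs]{Sharp concentration of the empirical measure for radial transport costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

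\begin{abstract}
Let $\mu_N$ be the empirical measure of $N$ samples from a law $\mu$ on $\R^d$. For nondecreasing radial costs, we bound the tail of the optimal transport cost between $\mu$ and $\mu_N$ in terms of a deterministic quantity and a symmetrized sample mean, both determined by the masses that $\mu$ gives to annuli. Given these masses, the bound is optimal up to constants, at every sample size and every deviation level, for all Wasserstein costs and, if $d\ge3$, for all doubling costs. This strengthens a theorem of Larsson, Park and Wiesel.

The main ingredient is that the logarithm in the Fournier--Guillin rate for $p=d/2$ is unnecessary when $d\ge 3$: the expected cost is $O(N^{-1/2})$, uniformly over all laws on the unit cube. We also find the critical exponential moment for exponential costs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\dots$ be independent samples from a probability measure $\mu$ on $\R^d$, and put $\mu_N:=\frac1N\sum_{i=1}^N\delta_{X_i}$. For a cost function $f\colon[0,\infty)\to[0,\infty)$ define
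\[
\D_f(\mu,\nu):=\inf_{\pi\in\mathrm{Cpl}(\mu,\nu)}\int f(|x-y|)\,d\pi(x,y),
\]
where $\mathrm{Cpl}(\mu,\nu)$ is the set of couplings. We write $\T_p$ for $\D_f$ when $f(r)=r^p$, so that $\T_p=\mathcal W_p^p$ for $p\geq 1$. We write $\cE_{p,a}$ when $f(r)=e^{ar^p}-1$. Our subject is the tail of $\D_f(\mu,\mu_N)$.

For $\mu$ supported in a set of diameter one, Fournier and Guillin \cite[Proposition 10]{FG} proved
\begin{equation}\label{eq:FG}
\P(\T_p(\mu,\mu_N)>x)\le Ce^{-cN\varphi(x)},\qquad
\varphi(x):=\begin{cases}x^2&\text{if }p>d/2,\\ (x/\log(2+1/x))^2&\text{if }p=d/2,\\ x^{d/p}&\text{if }p<d/2.\end{cases}
\end{equation}
Larsson, Park and Wiesel \cite[Theorem 2.3]{LPW} extended this to unbounded laws and to costs with $f(r)=O(r^p)$ near zero. Their bound is the sum of a term like \eqref{eq:FG}, a second exponential term when few moments are finite, and the probability that a sample mean deviates from its expectation.

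Our aim is to find the optimal inequality of this kind. Let $u_k$ be the mass of the $k$th dyadic annulus, and let $w$ equal $f(2^{k+1})$ on that annulus. We show that
\begin{equation}\label{eq:intro}
\P\big(\D_f(\mu,\mu_N)>Cm_N+18x\big)\le18\,\P\Big(\Big|\frac1N\sum_{i=1}^N\ep_iw(X_i)\Big|>x\Big),
\end{equation}
where the $\ep_i$ are independent random signs and $m_N$ is an explicit function of $f$, $N$ and $(u_k)$. For $d\geq3$ there is no growth condition on the nondecreasing cost $f$, at zero or at infinity.

The paper makes three contributions. The first concerns the critical exponent $p=d/2$. We prove that
\begin{equation}\label{eq:introcrit}
\sup_{\mu\in\mathcal P([0,1]^d)}\E[\T_{d/2}(\mu,\mu_N)]\le C_dN^{-1/2}\qquad\text{for all }d\ge3 .
\end{equation}
The best previous bound we know of is $N^{-1/2}\log(N+1)$, and whether its logarithm can be improved is recorded as an open question in \cite[Section 2]{SH}. For instance, in $\R^4$ we obtain $\P(\mathcal W_2^2(\mu,\mu_N)>A/\sqrt N)\le Ce^{-cA^2}$, while \eqref{eq:FG} gives no information until $A$ is of order $\log N$. From \eqref{eq:introcrit} we deduce the exact worst-case rate of every nondecreasing radial cost on a bounded set in dimension $d\ge3$.

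The second is \eqref{eq:intro} and its converse. For every sequence $(u_k)$ there is a law for which both terms in \eqref{eq:intro} are attained up to constants. This holds for $\T_p$ with any $p$ and $d$, and for all doubling costs if $d\ge3$.

The third concerns rapidly growing costs. Put $\kappa:=\frac12\wedge\frac pd$. We show that $\E[\cE_{p,a}(\mu,\mu_N)]$ decays as fast as in the compact case once $\E[e^{b|X_1|^p}]<\infty$ for some $b>a/(1-\kappa)$, and that this threshold cannot be lowered. The threshold in \cite{LPW} is larger by the factor $4^p$ if $p\ge1$ and by $2^{p+1}$ if $p<1$.

\subsection{Related work}

\subsubsection*{Moment bounds}
The standard bounds on $\E[\T_p(\mu,\mu_N)]$ come from dyadic couplings, combined with a decomposition into annuli \cite{DSS,BLG,FG,WB,F}. We use both devices. Staudt and Hundrieser \cite{SH} pass from bounded to unbounded spaces for general costs satisfying $c(x,y)\le c_{\mathcal X}(x)+c_{\mathcal Y}(y)$, under moment conditions on $c_{\mathcal X}$ and $c_{\mathcal Y}$.

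\subsubsection*{Concentration estimates}
Weed and Bach \cite{WB} prove Gaussian concentration of $\T_p(\mu,\mu_N)$ about its mean on bounded spaces. Dedecker and Merlev\`ede \cite{DM} obtain Fuk--Nagaev inequalities under weak moments. Dedecker, Fischer and Michel \cite{DFM} refine these and extend them to metric spaces. Together with \cite{LPW}, this is the closest work to ours, and Section~\ref{sec:comp} contains a comparison.

\subsubsection*{The critical exponent}
For $(d,p)=(2,1)$ the worst-case rate is $\sqrt{\log N/N}$ \cite{AKT,Ta92,BL21}. For $(d,p)=(1,\frac12)$ it is $\log N/\sqrt N$; see \cite{BL20}. For the uniform law and $d\ge3$ the rate $N^{-p/d}$ is known for all $p\geq1$ \cite{Ta94,GT}. The point of \eqref{eq:introcrit} is that $\mu$ is arbitrary, so its support may have holes at every scale. Our proof combines two familiar ideas. One is that transport can be controlled by a Poincar\'e inequality where the density is bounded below, as in \cite{Pe,GT}. The other is a Carleson packing estimate of the type used for dyadic weights \cite{Bu}.

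\subsection{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:ex} specializes them to compactly supported laws, to $\T_p$ and to $\cE_{p,a}$. The theorems are proved in Section~\ref{sec:proof}.

\subsection{Notation}
We set $M_q(\mu):=\int|x|^q\,d\mu$ and $M_1(\mu;G):=\int G(|x|)\,d\mu$. If $\mu(A)>0$, then $\mu_A:=\mu(\,\cdot\,|A)$. The empirical measure of $n$ samples from a law $\lambda$ is $\lambda_n$. The signs $\ep_i$ are uniform on $\{-1,1\}$, independent of each other and of the sample. Unless stated otherwise, $c,C>0$ depend only on $d$, and also on $p$ when $d\le2$. They may change between occurrences.

\section{Main results}\label{sec:main}

\begin{assume}\label{ass}
The cost $f\colon[0,\infty)\to[0,\infty)$ is nondecreasing and lower semicontinuous, with $f(0)=0$. If $d\le2$, there is also $p>0$ such that
\begin{equation}\label{eq:g}
g(R):=\sup_{0<r\le R}f(r)(R/r)^p<\infty\qquad\text{for all }R>0 .
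\end{equation}
\end{assume}

This assumption is in force throughout. With $\kappa=\frac12\wedge\frac pd$, put $\varrho(t):=1$ for $0\le t\le1$, and for $t\ge1$ put
\[
\varrho(t):=\begin{cases}
t^{-1/2}(1+\frac12\log t)&\text{if }(d,p)=(1,\frac12),\\
t^{-1/2}(1+\log t)^{1/2}&\text{if }(d,p)=(2,1),\\
t^{-\kappa}&\text{otherwise.}\end{cases}
\]
We call the first two pairs \emph{exceptional}. The \emph{local rate} of $f$ is
\begin{equation}\label{eq:omega}
\omega(R,t):=\begin{cases}\displaystyle\sup_{0<r\le R}f(r)\min\big\{1,(R/r)^{d/2}t^{-1/2}\big\}&\text{if }d\ge3,\\ g(R)\varrho(t)&\text{if }d\le2.\end{cases}
\end{equation}
The function $t\mapsto\omega(R,t)$ is nonincreasing, $t\mapsto t\,\omega(R,t)$ is nondecreasing, and $\omega(R,t)\ge f(R)(1\wedge t^{-1/2})$. For $f(r)=r^p$, the supremum in \eqref{eq:omega} equals $R^p(1\wedge t^{-\kappa})$ in any dimension. Hence $\omega(R,t)\le g(R)\varrho(t)$ whenever \eqref{eq:g} holds, with equality for $f(r)=r^p$.

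\begin{thm}[Bounded support]\label{thm:local}
Let $R>0$.
\begin{enumerate}
\item[(a)] If $\lambda$ is concentrated on a set of diameter at most $R$, then $\E[\D_f(\lambda,\lambda_n)]\le C\omega(R,n)$ for all $n\ge1$.
\item[(b)] Suppose that $d\ge3$ or $f(r)=r^p$. For every $t\ge1$ there is a law $\lambda$ on a closed ball of diameter $R$ such that $\P(\D_f(\lambda,\lambda_n)\ge c\,\omega(R,t))\ge c$ for all $1\le n\le t$.
\end{enumerate}
\end{thm}

For unbounded laws, choose radii $0<R_0<R_1<\cdots$ tending to infinity, and $R_*\in(0,\infty]$. Define
\[
A_0:=\{|x|\le R_0\},\qquad A_k:=\{R_{k-1}<|x|\le R_k\},\qquad K:=\{|x|\le R_*\},
\]
and set $u_k:=\mu(A_k)$ and $D_k:=R_k+(R_k\wedge R_*)$. Let $w:=f(D_k)$ on $A_k$, and
\begin{equation}\label{eq:mS}
m_N:=\sum_{k\ge0}u_k\,\omega(D_k,Nu_k),\qquad S_N:=\frac1N\sum_{i=1}^N\ep_iw(X_i).
\end{equation}
The \emph{dyadic choice} is $R_k=2^k$ and $R_*=\infty$, so that $D_k=2^{k+1}$. Other choices are useful for rapidly growing costs.

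\begin{thm}[Concentration]\label{thm:main}
For every law $\mu$ on $\R^d$, every $N\ge1$ and every $x>0$,
\[
\P\big(\D_f(\mu,\mu_N)>Cm_N+18x\big)\le18\,\P(|S_N|>x)+\P\big(\mu_N(K)<\mu(K^c)\big).
\]
If $R_*=\infty$, the last term vanishes and $\E[\D_f(\mu,\mu_N)]\le Cm_N$.
\end{thm}

To state the converse, make the dyadic choice, and let $m_N^-$ and $S_N^-$ be given by \eqref{eq:mS} with $D_k/16$ in place of $D_k$. The number $m_N^-$ and the law of $S_N^-$ depend on $\mu$ only through $(u_k)$.

\begin{thm}[Optimality]\label{thm:lower}
Suppose that $d\ge3$ or $f(r)=r^p$. Let $N\ge1$, and let $(u_k)_{k\geq0}$ be a probability vector with $m_N^-<\infty$. There is a law $\mu$ with $\mu(A_k)=u_k$ for all $k$ such that
\[
\P\big(\D_f(\mu,\mu_N)\ge c\,m_N^-\big)\ge c\qquad\text{and}\qquad\P\big(\D_f(\mu,\mu_N)>x/2\big)\ge\P(|S_N^-|>x)\quad\text{for all }x>0 .
\]
\end{thm}

If $f$ is doubling, say $f(2r)\le Lf(r)$, then $m_N\le L^4m_N^-$. Also $\P(|S_N|>L^4x)\le2\P(|S_N^-|>x)$ by the contraction principle \cite[Theorem 4.4]{LT}. The two theorems then match up to constants.

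The next statement has the form of the main theorem of \cite{LPW}.

\begin{cor}\label{cor}
Make the dyadic choice. Let $G\geq0$ be nondecreasing with $f(|x-y|)\le G(|x|)+G(|y|)$ for all $x,y$. Suppose that $\sum_kG(2^k)^\gamma u_k\le\sigma^\gamma$ for some $\gamma\in(1,2]$ and $\sigma>0$. Then for all $N\ge1$ and $x>0$,
\[
\P\big(\D_f(\mu,\mu_N)>C(m_N+x)\big)\le Ce^{-cN(x/\sigma)^{\gamma/(\gamma-1)}}\ind{\{x\le\sigma\}}+\P\big(M_1(\mu_N;G)-M_1(\mu;G)>x\big).
\]
\end{cor}

\begin{rmk}
Optimality refers to the worst law with given annulus masses. An individual law may converge faster. For non-doubling costs the upper and lower bounds differ by a dilation of $f$, and for $d\le2$ we prove optimality only for powers. We do not treat the variant of \cite[Theorem 2.3]{LPW} that is normalized by empirical moments.
\end{rmk}

\section{Examples}\label{sec:ex}

In this section constants may depend on all fixed parameters, but not on $N$, $x$ or $\mu$. We use two tools. First, by the Fuk--Nagaev and von Bahr--Esseen inequalities \cite{FN,vBE}, if $\E[w(X_1)^s]\le1$ with $s>1$, then
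\begin{equation}\label{eq:FN}
\P(|S_N|>x)\le C\big(e^{-cNx^2}+N(Nx)^{-s}\big),
\end{equation}
and the exponential term can be dropped if $s\le2$. Second, $t^\eta\varrho(t)$ is nondecreasing if $\eta\ge\kappa$ and bounded if $0<\eta<\kappa$. Therefore, for $\eta\in(0,1)$,
\begin{equation}\label{eq:rho}
u\varrho(Nu)\le Cu^{1-\eta}\big(\varrho(N)+N^{-\eta}\big),\qquad0\le u\le1 .
\end{equation}

\subsection{Estimates for compactly supported measures}
On a set of diameter $R$, moving one sample point changes $\D_f(\mu,\mu_N)$ by at most $f(R)/N$. Theorem~\ref{thm:local} and McDiarmid's inequality give the following.

\begin{ex}
If $\mu$ is concentrated on a set of diameter $R$ and $f(R)>0$, then
\[
\P\big(\D_f(\mu,\mu_N)>C\omega(R,N)+x\big)\le e^{-2Nx^2/f(R)^2}.
\]
In particular, \eqref{eq:FG} holds with $\varphi(x)=x^2$ when $p=d/2$ and $d\ge3$.
\end{ex}

\subsection{Estimates for \texorpdfstring{$\T_p$}{Tp}}
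With the dyadic choice, $m_N=2^p\sum_k2^{kp}u_k\varrho(Nu_k)$, and $w(x)$ is comparable to $1\vee|x|^p$. Suppose $M_{sp}(\mu)\le1$, so that $u_k\le C2^{-ksp}$. If $s>1/(1-\kappa)$, then \eqref{eq:rho} with $\eta=\kappa$ gives $m_N\le C\varrho(N)$. If $1<s<1/(1-\kappa)$, put $t_k=N2^{-ksp}$. Then $m_N\le CN^{1/s-1}\sum_kt_k^{1-1/s}\varrho(t_k)$, and the series is bounded because $0<1-1/s<\kappa$. Write
\[
e_N(s):=\varrho(N)+N^{1/s-1}.
\]

\begin{ex}\label{ex:Tp}
Let $M_{sp}(\mu)\le1$, where $s>1$ and $s\ne1/(1-\kappa)$. Then $\E[\T_p(\mu,\mu_N)]\le Ce_N(s)$, and
\[
\P(\T_p(\mu,\mu_N)>x)\le C\big(e^{-cNx^2}+N(Nx)^{-s}\big)\qquad\text{for }x\ge Ce_N(s).
\]
The exponential term can be dropped if $s\le2$.
\end{ex}

\subsection{Comparison}\label{sec:comp}
Suppose that \cite[Assumption 2.1]{LPW} holds, with its exponent $\eta\in(0,\kappa]$. We may replace $f(r)$ by $\sup_{0\le t\le1}f(tr)$, which is larger, nondecreasing, and obeys the same growth bounds. That assumption and Markov's inequality give
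\[
J:=1+\sum_k\big(g(2^{k+1})+G(2^k)\big)u_k^{1-\eta}<\infty .
\]
Corollary~\ref{cor} applies with $\gamma=1/(1-\eta)$ and $\sigma=J$, and \eqref{eq:rho} yields $m_N\le CJ(\varrho(N)+N^{-\eta})$. Consequently
\begin{equation}\label{eq:LPWnew}
\P\big(\D_f(\mu,\mu_N)>CJx\big)\le Ce^{-cNx^{1/\eta}}\ind{\{x\le1\}}+\P\big(M_1(\mu_N;G)-M_1(\mu;G)>x\big)
\end{equation}
for $x\ge\varrho(N)$. Indeed, the bound is trivial for $x\le N^{-\eta}$. It therefore holds for all $x>0$, unless $(d,p)$ is exceptional and $\eta=1/2$.

Compared with \cite[Theorem 2.3]{LPW}, the second exponential term in part (b) of that theorem has disappeared, and so has its $\ep$-loss. The logarithm in the rate function has disappeared for $d\ge3$. For $d=2$, \eqref{eq:LPWnew} lowers its power from two to one. For $d=1$ and $\eta=1/2$ it is necessary, by Theorem~\ref{thm:local}(b).

For $p\ge1$ and $s>2$, the bounds of \cite[Theorems 1--3]{DFM} in $\R^d$ contain $e^{-cN\varphi(x)}$ and an additional power of $1/(x\sqrt N)$. Example~\ref{ex:Tp} has a Gaussian term in their place, for all $p$ and $d$. For $s<2$, the polynomial term of the example is already in \cite{DM,DFM}, where only weak moments are assumed. Theorems~\ref{thm:main} and~\ref{thm:lower} are not tied to a moment class.

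\subsection{Estimates for \texorpdfstring{$\cE_{p,a}$}{Epa}}
A bound $f(|x-y|)\le G(|x|)+G(|y|)$ forces $2G(r)\ge f(2r)$, which is very wasteful for exponential costs. Taking $R_*$ finite avoids this loss.

\begin{ex}\label{ex:exp}
Let $\E[e^{b|X_1|^p}]\le L$ and $1<s<b/a$. There is $N_0$, depending only on the parameters, such that for $N\ge N_0$ we have $\E[\cE_{p,a}(\mu,\mu_N)]\le Ce_N(s)$ and
\[
\P(\cE_{p,a}(\mu,\mu_N)>x)\le C\big(e^{-cNx^2}+N(Nx)^{-s}\big)\qquad\text{for }x\ge Ce_N(s).
\]
\end{ex}

\begin{proof}
Here $g=f$. Choose $s'>s$ and $\theta>0$ with $(1+\theta)as'<b$. Choose $y_0>0$ with $4Le^{-by_0}\le e^{-2}$. Take $R_k^p=k+1$ and $R_*^p=y_0+y$, with $y\ge0$ to be fixed. Then $D_k^p\le(1+\theta)(k+1)+C_\theta R_*^p$, so
\[
f(D_k)\le C\Lambda e^{(1+\theta)ak},\qquad\text{where }\Lambda:=e^{aC_\theta y}.
\]
Since $u_k\le Le^{-bk}$, we get $\E[w(X_1)^{s'}]\le C\Lambda^{s'}$. By \eqref{eq:rho} with $\eta=1-1/s'$, we also get $m_N\le C\Lambda e_N(s)$. The event $\mu_N(K)<\mu(K^c)$ requires more than $N/2$ points outside $K$. Its probability is thus at most $(4\mu(K^c))^{N/2}\le e^{-N(1+by/2)}$.

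For $e_N(s)\le x\le1$, take $y=0$ and apply Theorem~\ref{thm:main} and \eqref{eq:FN}. For $x>1$, choose $y$ so that $\Lambda=x^{1-s/s'}$. Then $m_N\le Cx$, and \eqref{eq:FN} gives
\[
\P(|S_N|>x)\le C\big(e^{-cNx^{2s/s'}}+N^{1-s'}x^{-s}\big)\le CN^{1-s}x^{-s}.
\]
The remaining term is at most $e^{-N}x^{-cN}$, which obeys the same bound once $cN\ge s$. This proves the tail estimate. Integrating it gives the bound on the mean.
\end{proof}

If $b>a/(1-\kappa)$, we may take $s=1/(1-\kappa)$ and obtain $\E[\cE_{p,a}(\mu,\mu_N)]\le C\varrho(N)$. Conversely, let $N\ge2$ and $\mu=(1-\frac1N)\delta_0+\frac1N\delta_z$, where $e^{b|z|^p}=N$. Then $\E[e^{b|X_1|^p}]\le2$. With probability at least $1/4$ the sample misses $z$, and the cost is then $(N^{a/b}-1)/N$. Hence no uniform bound $C\varrho(N)$ is possible if $b<a/(1-\kappa)$.

\section{Proofs}\label{sec:proof}

\subsection{Partitions}
Let $\Q_k$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side $2^{-k}$, the cubes of \emph{generation} $k$. We write $\ell(Q)$ for the side of $Q$, $|Q|$ for its volume, and $Q'\prec Q$ if $Q'$ is one of its $2^d$ children. We use the dyadic transport bound \cite[Proposition 1]{WB}: for $p\ge1$ and laws $\nu,\nu'$ on $[0,1)^d$,
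\begin{equation}\label{eq:dyadic}
\T_p(\nu,\nu')\le C_{d,p}\sum_{k\ge1}2^{-kp}\sum_{P\in\Q_k}|\nu(P)-\nu'(P)| .
\end{equation}

For unbounded laws, we cut each annulus $A_k$ into at most $C$ Borel sets of diameter at most $R_k$. Those of positive $\mu$-measure are called \emph{cells}. Almost surely every sample point lies in a cell.

A \emph{sub-coupling} of two measures is a measure on the product space whose marginals are dominated by them.

\subsection{Sketch of the proof}
When $p=d/2$, the expected contribution of a cube $Q$ to \eqref{eq:dyadic} is about $\sqrt{\mu(Q)|Q|/N}$. Each generation can then contribute $N^{-1/2}$, which produces the logarithm. However, $\sum_{Q\in\Q_k}\sqrt{\mu(Q)|Q|}$ decreases with $k$, and it drops whenever a cube shares its mass unevenly among its children. So all the uneven cubes together contribute only $O(N^{-1/2})$. In a cube that is evenly filled for $j$ generations, mass can be relayed in $2^j$ short steps. As $p>1$, this reduces the cost by the summable factor $2^{-j(p-1)}$. The condition $d>2$ also ensures that there is enough mass to relay through. We carry this out in the dual problem.

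For Theorem~\ref{thm:main}, we match mass inside each cell and send what remains through $K$. The resulting cost is bounded by a function of the sample whose $i$th difference is of order $w(X_i)/N$. The tail of any such function is controlled by that of $S_N$.

\subsection{The critical estimate}

\begin{prop}\label{prop:crit}
Let $d\ge3$ and $p=d/2$. For every law $\mu$ on $[0,1)^d$ and every $N\ge1$, we have $\E[\T_p(\mu,\mu_N)]\le CN^{-1/2}$.
\end{prop}

Fix $n\ge0$ with $2^{nd}\le N<2^{(n+1)d}$. Unless a generation is specified, cubes are of generations $0,\dots,n$. For $Q\in\Q_k$ put $m(Q):=n-k$. If $\mu(Q)=0$, let $\mu_Q$ be the uniform law on $Q$. Call $Q$ \emph{balanced} if
\[
m(Q)\ge1,\qquad\mu(Q)>0,\qquad\text{and}\qquad\mu(Q')\ge\tfrac34\,2^{-d}\mu(Q)\ \text{ for all }Q'\prec Q .
\]
All other cubes, including those of generation $n$, are \emph{terminal}.

Let $\cS(Q)$ be the family of maximal terminal cubes contained in $Q$. It is a partition of $Q$. It equals $\{Q\}$ if $Q$ is terminal, and $\bigcup_{Q'\prec Q}\cS(Q')$ if $Q$ is balanced. For $P\in\cS(Q)$, let $j=j(Q,P)\le m(Q)$ be the difference of their generations. The $j$ ancestors of $P$ inside $Q$ are balanced, so
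\begin{equation}\label{eq:density}
\frac{\mu(P)}{|P|}\ge\Big(\frac34\Big)^j\frac{\mu(Q)}{|Q|}.
\end{equation}
Define a probability measure $\tau_Q$ on $Q$ and a number $\beta(Q)$ by
\[
\tau_Q:=\sum_{P\in\cS(Q)}\frac{|P|}{|Q|}\mu_P,\qquad\beta(Q):=\sum_{P\in\cS(Q)}\frac{|P|}{|Q|}2^{-j(p-1)} .
\]
If $Q$ is terminal, then $\tau_Q=\mu_Q$ and $\beta(Q)=1$. If $Q$ is balanced, then by \eqref{eq:density}
\begin{equation}\label{eq:tau}
\tau_Q=2^{-d}\sum_{Q'\prec Q}\tau_{Q'},\qquad\tau_Q\le(4/3)^{m(Q)}\mu_Q .
\end{equation}

\begin{lem}\label{lem:pack}
With $a(Q):=\sqrt{\mu(Q)|Q|}$, we have $\sum_Qa(Q)\beta(Q)\le C$.
\end{lem}

\begin{proof}
If $m(Q)\ge1$ and $\mu(Q)>0$, then
\[
a(Q)-\sum_{Q'\prec Q}a(Q')=\frac{a(Q)}2\sum_{Q'\prec Q}\Big(\sqrt{\mu(Q')/\mu(Q)}-2^{-d/2}\Big)^2 .
\]
This is nonnegative. If $Q$ is terminal, it is at least $c_0a(Q)$, where $c_0:=2^{-d-1}(1-\sqrt{3/4})^2$. Summed over all $Q$ with $m(Q)\ge1$, the left side telescopes to $1-\sum_{P\in\Q_n}a(P)$. Hence $\sum_{P\text{ terminal}}a(P)\le1/c_0$.

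By \eqref{eq:density}, $a(Q)|P|/|Q|\le(4/3)^{j/2}a(P)$ for $P\in\cS(Q)$. A pair $(P,j)$ determines $Q$, and $p-1\ge1/2$. Therefore
\[
\sum_Qa(Q)\beta(Q)\le\sum_{P\text{ terminal}}a(P)\sum_{j\ge0}(2/3)^{j/2}\le C.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:poinc}
Let $\phi$ and $h\ge0$ be bounded Borel functions with $\phi(x)-\phi(y)\le|x-y|^p+h(y)$ for all $x,y\in[0,1)^d$. If $Q$ is balanced and $Q'\prec Q$, then
\[
\Big|\int\phi\,d(\tau_{Q'}-\tau_Q)\Big|\le C_1\Big(\ell(Q)^p\beta(Q)+(8/3)^{m(Q)}\int h\,d\mu_Q\Big),
\]
where $C_1$ depends only on $d$.
\end{lem}

\begin{proof}
For $P\in\cS(Q)$ put $\phi_P:=\int\phi\,d\mu_P$ and $b_P:=\ell(P)^p+\int h\,d\mu_P$. Let $F:=\sum_{P\in\cS(Q)}\phi_P\ind P$. The Lebesgue averages of $F$ over $Q$ and $Q'$ are $F_Q=\int\phi\,d\tau_Q$ and $F_{Q'}=\int\phi\,d\tau_{Q'}$.

Suppose the closures of $P,\tilde P\in\cS(Q)$ meet. Integrating the hypothesis against $\mu_P\otimes\mu_{\tilde P}$, in both orders, gives $|\phi_P-\phi_{\tilde P}|\le C(b_P+b_{\tilde P})$. The total variation of $F$ in the interior of $Q$ is the sum of these jumps times the areas of the common faces. It is thus at most $C\sum_P\ell(P)^{d-1}b_P$. The $L^1$ Poincar\'e inequality on a cube \cite[Theorem 3.44]{AFP} bounds $\int_Q|F-F_Q|\,dx$ by $C\ell(Q)$ times this variation. Hence
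\[
|F_{Q'}-F_Q|\le\frac{2^d}{|Q|}\int_Q|F-F_Q|\,dx\le C\sum_{P\in\cS(Q)}\frac{|P|}{|Q|}2^jb_P\le C\Big(\ell(Q)^p\beta(Q)+2^{m(Q)}\int h\,d\tau_Q\Big).
\]
Now apply \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
\textbf{Step 1: Decomposition.} Put $\Delta:=\mu_N-\mu$ and $\nu:=\sum_{Q\in\Q_n}\mu_N(Q)\mu_Q$. Transporting within the cubes of $\Q_n$ gives
\begin{equation}\label{eq:c1}
\T_p(\mu_N,\nu)\le(\sqrt d\,2^{-n})^p\le CN^{-1/2}.
\end{equation}
For the rest of the proof, $Q$ ranges over cubes with $m(Q)\ge1$. Define
\[
\xi_Q:=\sum_{Q'\prec Q}\Delta(Q')(\tau_{Q'}-\tau_Q),\qquad\delta(Q):=\sum_{Q'\prec Q}|\Delta(Q')| .
\]
The signed measure $\xi_Q$ lives on $Q$, has mass zero, and has total variation at most $2\delta(Q)$. Since $\xi_Q=\sum_{Q'\prec Q}\Delta(Q')\tau_{Q'}-\Delta(Q)\tau_Q$, telescoping gives $\sum_Q\xi_Q=\nu-\mu$. By Cauchy--Schwarz,
\begin{equation}\label{eq:var}
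\E[\delta(Q)^2]\le2^d\mu(Q)/N .
\end{equation}

Let $\theta:=2^{-d}\wedge(32C_1)^{-1}$. Call $Q$ \emph{good} if it is balanced and $\delta(Q)\le\theta(4/11)^{m(Q)}\mu(Q)$. Call it \emph{bad} otherwise. Set
\[
\nu':=\mu+\sum_{Q\text{ good}}\xi_Q .
\]
For good $Q$, \eqref{eq:tau} gives $|\xi_Q|\le2^d\delta(Q)\tau_Q\le(16/33)^{m(Q)}\mu|_Q$. As $\sum_{m\ge1}(16/33)^m<1$, the measure $\nu'$ is a probability measure.

\smallskip
\textbf{Step 2: Good cubes.} By Kantorovich duality \cite[Theorem 5.10]{Vi}, $\T_p(\nu',\mu)$ is the supremum of $\int\phi\,d\nu'-\int\psi\,d\mu$ over bounded continuous pairs with $\phi(x)-\psi(y)\le|x-y|^p$. For such a pair, $h:=\psi-\phi$ is nonnegative and Lemma~\ref{lem:poinc} applies. Since $\frac4{11}\cdot\frac83=\frac{32}{33}$, we get
\begin{align*}
\int\phi\,d\nu'-\int\psi\,d\mu&=\sum_{Q\text{ good}}\int\phi\,d\xi_Q-\int h\,d\mu\\
&\le C_1\sum_{Q\text{ good}}\ell(Q)^p\beta(Q)\delta(Q)+\Big(C_1\theta\sum_{m\ge1}(32/33)^m-1\Big)\int h\,d\mu .
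\end{align*}
The last series equals $32$, so the last term is nonpositive. Thus
\begin{equation}\label{eq:c2}
\T_p(\nu',\mu)\le C_1\sum_Q\ell(Q)^p\beta(Q)\delta(Q).
\end{equation}

\smallskip
\textbf{Step 3: Bad cubes.} We have $\nu-\nu'=\sum_{Q\text{ bad}}\xi_Q$. The sum $\sum_{P\in\Q_k}|\xi_Q(P)|$ vanishes if $2^{-k}\ge\ell(Q)$, and is at most $2\delta(Q)$ otherwise. So \eqref{eq:dyadic} gives $\T_p(\nu,\nu')\le C\sum_{Q\text{ bad}}\ell(Q)^p\delta(Q)$. A bad cube is either terminal, in which case $\beta(Q)=1$, or balanced with $\delta(Q)>\theta(4/11)^{m(Q)}\mu(Q)$. Hence
\begin{equation}\label{eq:c3}
\T_p(\nu,\nu')\le C\sum_Q\ell(Q)^p\beta(Q)\delta(Q)+C\sum_{Q\text{ balanced}}\ell(Q)^p\Big(\frac{11}4\Big)^{m(Q)}\frac{\delta(Q)^2}{\mu(Q)} .
\end{equation}

\smallskip
\textbf{Step 4: Expectations.} Note that $\ell(Q)^p=|Q|^{1/2}$. By \eqref{eq:var} and Lemma~\ref{lem:pack}, the first sum in \eqref{eq:c3} has expectation at most $CN^{-1/2}\sum_Qa(Q)\beta(Q)\le CN^{-1/2}$. By \eqref{eq:var}, the second has expectation at most
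\[
\frac CN\sum_{m=1}^n2^{(n-m)d/2}\Big(\frac{11}4\Big)^m\le CN^{-1/2},
\]
because $11/4<2^{3/2}\le2^{d/2}$. The triangle inequality for $\mathcal W_p$, together with \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}, completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
(a) Let $d\ge3$ and $r_0:=Rn^{-1/d}$. By \eqref{eq:omega}, we have $f(r)\le\omega(R,n)$ for $r\le r_0$, and $f(r)\le\omega(R,n)\sqrt n\,(r/R)^{d/2}$ for $r_0\le r\le R$. Therefore
\[
\D_f(\lambda,\lambda_n)\le\omega(R,n)\big(1+\sqrt n\,R^{-d/2}\,\T_{d/2}(\lambda,\lambda_n)\big).
\]
The claim follows from Proposition~\ref{prop:crit} after rescaling.

For $d\le2$ we have $\D_f(\lambda,\lambda_n)\le g(R)R^{-p}\T_p(\lambda,\lambda_n)$. The bound $\E[\T_p(\lambda,\lambda_n)]\le CR^p\varrho(n)$ is proved in \cite{Ta92,BL21} for $(d,p)=(2,1)$, and in \cite[Theorem 1]{FG} for the other pairs.

\smallskip
(b) We first record an elementary fact. Let $U$ be a sum of independent centered variables bounded by one, with variance $v\ge1/12$. Then $\E[U^4]\le3v^2+v$, and H\"older's inequality gives
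\begin{equation}\label{eq:anti}
\E|U|\ge c\sqrt v .
\end{equation}
Since $\frac12\E|U|\le\sqrt{v\,\P(U\le0)}$, we also have $\P(U\le0)\ge c$. It follows that a binomial variable $B$ with parameters $n$ and $q\le1/2$ satisfies
\begin{equation}\label{eq:bin}
\E|B-nq|\ge c\,(nq\wedge\sqrt{nq}),\qquad\P(B\le nq)\ge c .
\end{equation}
Indeed, use the above if $nq\ge1$, and $\P(B=0)\ge1/4$ if $nq<1$.

Outside the exceptional cases, $\omega(R,t)$ equals the supremum in \eqref{eq:omega}. Choose $r\in(0,R]$ that attains at least half of it. Extend two antipodal points of the ball to a maximal family with mutual distances at least $r$. By comparing volumes, this family has $M\ge2\vee(R/2r)^d$ points. Let $\lambda$ be uniform on it, and put $V:=\frac12\sum_z|\lambda_n(\{z\})-1/M|$, the sum running over the family. Then $\D_f(\lambda,\lambda_n)\ge f(r)V$. By \eqref{eq:bin}, $\E[V]\ge c(1\wedge\sqrt{M/n})$, while $\E[V^2]\le1\wedge(M/n)$. The Paley--Zygmund inequality gives the claim.

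In the exceptional cases, rescale and let $\lambda$ be uniform on the unit cube. By the Efron--Stein inequality, $\T_p(\lambda,\lambda_n)$ has variance at most $C/n\le C\varrho(n)^2$. By Paley--Zygmund it is then enough to show that its mean is at least $c\varrho(n)$. For $(d,p)=(2,1)$ this is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.

For $(d,p)=(1,\frac12)$, let $H_I$ be the tent function of height one on a dyadic interval $I$, and consider $\phi=\sum_{|I|\ge1/n}\pm|I|^{1/2}H_I$. Generation $j$ contributes at most $2\min\{2^{-j/2},2^{j/2}|x-y|\}$ to $|\phi(x)-\phi(y)|$. So $|\phi(x)-\phi(y)|\le C|x-y|^{1/2}$ for every choice of signs, and
\[
\T_{1/2}(\lambda,\lambda_n)\ge c\sum_{|I|\ge1/n}|I|^{1/2}\Big|\int H_I\,d(\lambda_n-\lambda)\Big| .
\]
The variance of $H_I$ under $\lambda$ is at least $|I|/12$. By \eqref{eq:anti}, each of the $1+\lfloor\log_2n\rfloor$ generations contributes at least $cn^{-1/2}$ in expectation. \qed

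\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
The first lemma combines martingale symmetrization, used for unbounded differences in \cite{Ko}, with the iteration argument of Hoffmann-J{\o}rgensen \cite[Section 6.2]{LT}.

\begin{lem}\label{lem:tail}
Let $Z=\Phi(X_1,\dots,X_N)\ge0$ be integrable, and let $v\ge0$ be measurable. Suppose that $|\Phi(z)-\Phi(z')|\le(v(z_i)+v(z_i'))/N$ whenever $z$ and $z'$ differ only in coordinate $i$. Put $S:=\frac1N\sum_i\ep_iv(X_i)$. Then
\[
\P(Z>2\E[Z]+3x)\le18\,\P(|S|>x)\qquad\text{for all }x>0 .
\]
\end{lem}

\begin{proof}
We may assume $q:=\P(|S|>x)\le1/8$. By L\'evy's inequalities \cite[Proposition 2.3]{LT}, the event $\Omega':=\{\max_iv(X_i)\le Nx\}$ has probability at least $1-2q\ge3/4$. Under $\P':=\P(\,\cdot\,|\Omega')$ the $X_i$ are still i.i.d.\ and independent of the signs. Moreover $\E'[Z]\le2\E[Z]$.

Let $S^*$ be the largest absolute value of a partial sum of $S$. L\'evy's inequalities give $q':=\P'(S^*>x)\le8q/3\le1/3$. Under $\P'$ the steps are bounded by $x$. So when a partial sum first exceeds $(2j-1)x$ in absolute value, it is at most $2jx$ in absolute value. The Markov property at that time gives, by induction, $\P'(S^*>(2j+1)x)\le(q')^{j+1}$. Hence
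\begin{equation}\label{eq:HJ}
\E'[(S-x)_+]\le\frac{2xq'}{1-q'}\le8xq .
\end{equation}

Next, fix $X_1,\dots,X_{i-1}$ and let $\zeta(z)$ be the $\P'$-conditional mean of $Z$ given also $X_i=z$. Then $|\zeta(z)-\zeta(z')|\le(v(z)+v(z'))/N$. Thus $b:=\sup(\zeta-v/N)$ satisfies $|\zeta-b|\le v/N$. For convex $\Theta$, symmetrization gives
\[
\E'\big[\Theta(\zeta(X_i)-\E'\zeta(X_i))\big]\le\E'\big[\Theta(2\ep_i(\zeta(X_i)-b))\big]\le\E'\big[\Theta(2\ep_iv(X_i)/N)\big],
\]
where only $X_i$ and $\ep_i$ are integrated. Using this, replace the martingale differences of $Z$ one at a time, from $i=N$ down to $i=1$, by independent copies of $2\ep_iv(X_i)/N$. We obtain $\E'[\Theta(Z-\E'Z)]\le\E'[\Theta(2S)]$.

Take $\Theta(t)=(t-2x)_+$. By \eqref{eq:HJ} and Markov's inequality, $\P'(Z>\E'Z+3x)\le16q$. Adding the probability of the complement of $\Omega'$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:hub}
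Let $\pi$ be a sub-coupling of two laws $\mu$ and $\nu$, with marginals $\mu-\alpha_1$ and $\nu-\alpha_2$. If $\nu(K)\ge\mu(K^c)$, then
\[
\D_f(\mu,\nu)\le\int f(|x-y|)\,d\pi+3\int w\,d(\alpha_1+\alpha_2).
\]
\end{lem}

\begin{proof}
If $|y|\le|x|$, $x\in A_k$ and $y\in K$, then $|x-y|\le D_k$. So $f(|x-y|)\le w(x)+w(y)$ whenever one of the two points lies in $K$.

Remove from $\pi|_{K\times K}$ a part of mass $t:=\pi(K\times K)\wedge\alpha_1(K^c)$. Let $\alpha_1'$ and $\alpha_2'$ be the measures now left unmatched. We claim that $\alpha_2'(K)\ge\alpha_1(K^c)=\alpha_1'(K^c)$. This is clear if $t=\alpha_1(K^c)$. Otherwise all of $\pi|_{K\times K}$ was removed, and
\[
\alpha_2'(K)=\nu(K)-\pi(K^c\times K)\ge\mu(K^c)-\pi(K^c\times\R^d)=\alpha_1(K^c).
\]
We can therefore couple $\alpha_1'|_{K^c}$ with a part of $\alpha_2'|_K$, and $\alpha_1'|_K$ with the rest of $\alpha_2'$. Every pair has a point in $K$, so this costs at most $\int w\,d(\alpha_1'+\alpha_2')$. As $w$ is nondecreasing in $|x|$ and $t\le\alpha_1(K^c)$, the integral is at most $\int w\,d(\alpha_1+\alpha_2)+2\int_{K^c}w\,d\alpha_1$.
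\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $m_N<\infty$. For a cell $A\subset A_k$, let $w_A:=f(D_k)$ and $n_A:=N\mu_N(A)$. Define $T_A:=n_A\D_f(\mu_A,(\mu_N)_A)$, with $T_A:=0$ if $n_A=0$, and
\[
Z:=\sum_AZ_A,\qquad Z_A:=T_A/N+w_A|\mu_N(A)-\mu(A)| .
\]

\textbf{Step 1: Domination.} In each cell take an optimal coupling of $\mu_A$ and $(\mu_N)_A$, weighted by $\mu(A)\wedge\mu_N(A)$. The sum is a sub-coupling $\pi$ of $\mu$ and $\mu_N$ with $\int f(|x-y|)\,d\pi+\int w\,d(\alpha_1+\alpha_2)\le Z$. By Lemma~\ref{lem:hub}, $\D_f(\mu,\mu_N)\le3Z$ on the event $\{\mu_N(K)\ge\mu(K^c)\}$.

\smallskip
\textbf{Step 2: The mean.} Conditionally on which sample points fall in $A$, these points are i.i.d.\ with law $\mu_A$. Put $t:=N\mu(A)$. The monotonicity properties of $\omega$ give $n\,\omega(D_k,n)\le(n+t)\omega(D_k,t)$ for all $n$. Theorem~\ref{thm:local}(a) then yields $\E[T_A]\le Ct\,\omega(D_k,t)$. Also,
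\[
w_A\E|n_A-t|\le2w_A(t\wedge\sqrt t)\le2t\,\omega(D_k,t).
\]
Hence $\E[Z_A]\le Cu_k\,\omega(D_k,Nu_k)$, and $\E[Z]\le Cm_N$.

\smallskip
\textbf{Step 3: Differences.} The quantity $T_A$ is the optimal cost between $n_A\mu_A$ and the sum of the unit masses at the sample points in $A$. Transport within $A$ costs at most $w_A$ per unit of mass. So adding a point raises $T_A$ by at most $w_A$.

Conversely, take an optimal plan for $n+1$ points. Delete the part attached to one point and multiply the rest by $n/(n+1)$. The result is a sub-coupling for the other $n$ points, and it lacks mass $n/(n+1)\le1$. So deleting a point also raises $T_A$ by at most $w_A$.

Thus adding or deleting a point changes $Z_A$ by at most $2w_A/N$. Lemma~\ref{lem:tail} applies with $v=2w$ and gives $\P(Z>2\E[Z]+6x)\le18\P(|S_N|>x)$. Together with Steps 1 and 2, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
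Write $G(y)$ for $G(|y|)$, and put $\Gamma:=M_1(\mu_N;G)-M_1(\mu;G)$. Any coupling gives $\D_f(\mu,\mu_N)\le2\sigma+\Gamma$, which settles the case $x>\sigma$.

For $x\le\sigma$, put $T:=\sigma(\sigma/x)^{1/(\gamma-1)}$. Let $I$ be the union of the annuli $A_k$ with $G(2^k)\le T$. Then
\begin{equation}\label{eq:trunc}
\int_{I^c}G\,d\mu\le\sigma^\gamma T^{1-\gamma}=x,\qquad\sum_{A_k\subset I}G(2^k)^2u_k\le\sigma^\gamma T^{2-\gamma}=xT .
\end{equation}
The function $v:=w\ind I+2G\ind{I^c}$ satisfies $f(|y-z|)\le v(y)+v(z)$ for all $y,z$. Match mass inside the cells contained in $I$ as in Step 1, and couple the rest arbitrarily. With $Z^I:=\sum_{A\subset I}Z_A$, this gives
\[
\D_f(\mu,\mu_N)\le Z^I+2\int_{I^c}G\,d(\mu+\mu_N)\le Z^I+4x+2\Gamma+2\int_IG\,d(\mu-\mu_N).
\]
By Steps 2 and 3,
\[
\P(Z^I>Cm_N+6x)\le18\,\P\Big(\Big|\frac1N\sum_i\ep_i(w\ind I)(X_i)\Big|>x\Big).
\]
On $A_k$ we have $G\le G(2^k)$ and $w\le2G(2^k)$. By \eqref{eq:trunc} and Bernstein's inequality, both the last probability and $\P(\int_IG\,d(\mu-\mu_N)>x)$ are at most $2e^{-cNx/T}$. Finally, $x/T=(x/\sigma)^{\gamma/(\gamma-1)}$.
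\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $r_k:=2^{k-3}=D_k/16$. Let $B_k\subset A_k$ be the closed ball of diameter $r_k$ centered at $(\frac34 2^k,0,\dots,0)$. Each of the balls $B_k$ and $-B_k$ is at distance at least $r_k$ from all the other balls $\pm B_l$.

Put $t_k:=Nu_k/2$. If $t_k\ge1$, let $\lambda^k$ be the law on $B_k$ given by Theorem~\ref{thm:local}(b) with $R=r_k$ and $t=t_k$. Otherwise let $\lambda^k$ be any law on $B_k$. Let $\mu$ be the symmetric law whose restriction to $B_k$ is $\frac12u_k\lambda^k$ for every $k$.

Define $\chi:=\pm f(r_k)$ on $\pm B_k$. Then $|\chi(y)-\chi(z)|\le2f(|y-z|)$ on the union of the balls. The function $\chi$ is $\mu$-integrable because $m_N^-<\infty$, and it has mean zero. Hence $\D_f(\mu,\mu_N)\ge\frac12|\int\chi\,d\mu_N|$. Since $\int\chi\,d\mu_N$ has the law of $S_N^-$, the second assertion follows.

For the first, let $\pi$ be an optimal coupling of $\mu$ and $\mu_N$. Put
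\[
W_k:=\int_{B_k\times\R^d}f(|y-z|)\,d\pi(y,z),\qquad n_k:=N\mu_N(B_k).
\]
Mass leaving $B_k$ costs at least $f(r_k)$ per unit. So if $n_k=0$, then $W_k\ge\frac12u_kf(r_k)\ge\frac12u_k\,\omega(r_k,t_k)$.

If $1\le n_k\le t_k$, then $\pi|_{B_k\times B_k}$ is a sub-coupling of $\frac12u_k\lambda^k$ and $\frac12u_k(\mu_N)_{B_k}$. Its missing mass is exactly the mass that $\pi$ sends out of $B_k$. Completing it costs at most $f(r_k)$ per unit. Therefore
\[
W_k\ge\tfrac12u_k\,\D_f\big(\lambda^k,(\mu_N)_{B_k}\big).
\]

By \eqref{eq:bin}, $\P(n_k\le t_k)\ge c$. Conditioning on $n_k$ and using Theorem~\ref{thm:local}(b), we find events $E_k$ with $\P(E_k)\ge c$ on which $W_k\ge c\,b_k$, where $b_k:=u_k\,\omega(r_k,Nu_k)$. Thus $\D_f(\mu,\mu_N)\ge cU$, where $U:=\sum_kb_k\ind{E_k}$. As $0\le U\le m_N^-$ and $\E[U]\ge c\,m_N^-$, we conclude that $\P(U\ge c\,m_N^-/2)\ge c/2$. \qed

\end{document}
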